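\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assump}{Assumption}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\oV}{\overline{V}}
\newcommand{\uV}{\underline{V}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf A short construction of pulsating fronts and terraces\\ for multidimensional periodic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Giletti and Rossi on the existence of bistable pulsating fronts and multistable propagating terraces for spatially periodic reaction-diffusion equations in any dimension. Following an idea of Yagisita, we compose the evolution with a small dilation. All the fronts of the terrace are then read off from one sequence of fixed points, and their speeds are ordered because their positions are. The construction only requires that totally ordered families of periodic steady states be finite. Linear stability is never used, and counter-propagation serves only to show that the intermediate states are stable.
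\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
\partial_t u=\dv(A(x)\nabla u)+f(x,u),\qquad t\in\R,\ x\in\R^N,
\end{equation}
with $N\geq1$. The matrix field $A$ is smooth and uniformly elliptic, and $f$ is globally Lipschitz continuous. Both are \emph{periodic} in $x$, meaning invariant under translations by $\Z^N$. We suppose that $f(\cdot,0)\equiv0$ and that \eqref{eq:main} has a periodic steady state $\bar p>0$, and we work with solutions between $0$ and $\bar p$.

For brevity, a \emph{state} is a periodic steady state $q$ with $0\leq q\leq\bar p$, and a \emph{chain} is a totally ordered set of states. By the strong maximum principle, distinct elements of a chain are strictly ordered at every point. A state $q$ is \emph{stable} if every solution starting close enough to $q$ in $L^\infty(\R^N)$ tends uniformly to $q$ as $t\to+\infty$, and \emph{unstable} otherwise. When $\partial_uf$ is continuous, $q$ is \emph{linearly stable} if the periodic principal eigenvalue of $\dv(A\nabla\,\cdot\,)+\partial_uf(x,q)$ is negative. It is classical that this implies stability. Giletti and Rossi \cite{GR} consider the following two situations.

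\begin{assump}[Bistable case]\label{ass:bi}
The stable states are exactly $0$ and $\bar p$, and no two states $q,\tilde q$ satisfy $0<q<\tilde q<\bar p$.
\end{assump}

\begin{assump}[Multistable case]\label{ass:multi}
The derivative $\partial_uf$ exists and is continuous. The stable states are finitely many, include $0$ and $\bar p$, and are linearly stable. Whenever $q<\tilde q$ are states, some linearly stable state $p$ satisfies $q\leq p\leq\tilde q$.
\end{assump}

We shall only use a common consequence of these, which is Assumption~3.1 in \cite{GR}:
\begin{equation}\label{H}\tag{H}
\begin{array}{l}
\text{the stable states are finitely many and include $0$ and $\bar p$;}\\
\text{whenever $q<\tilde q$ are states, some stable state $p$ satisfies $q\leq p\leq\tilde q$.}
\end{array}
\end{equation}
Under \eqref{H}, \emph{every chain is finite}. Indeed, states $r_1<\dots<r_{2k}$ give $k$ disjoint order intervals $[r_{2i-1},r_{2i}]$, and each of them contains a stable state.

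\paragraph{Fronts and terraces} The definitions are those of \cite{GR}.

\begin{defi}\label{def:front}
Let $p>q$ be states. A \emph{pulsating travelling front} connecting $p$ to $q$, with direction $e\in\mathbb S^{N-1}$ and speed $c\in\R$, is an entire solution of \eqref{eq:main} of the form $U(x,x\cdot e-ct)$, where $U(x,z)$ is periodic in $x$ and
$$U(\cdot,-\infty)\equiv p>U>q\equiv U(\cdot,+\infty).$$
\end{defi}

\begin{defi}\label{def:terrace}
A \emph{propagating terrace} connecting $p$ to $q$ in the direction $e$ consists of states $p\equiv q_0>q_1>\dots>q_J\equiv q$ and of pulsating travelling fronts $U_j$ connecting $q_{j-1}$ to $q_j$ in the direction $e$, for $1\leq j\leq J$, whose speeds satisfy $c_1\leq\dots\leq c_J$.
\end{defi}

Bistable pulsating fronts were obtained by Xin \cite{Xin} for nearly constant coefficients, by Fang and Zhao \cite{FZ} for $N=1$, and by Ducrot \cite{Ducrot} in any dimension under a nondegeneracy condition. Terraces go back to Fife and McLeod \cite{FM} in the homogeneous case. For periodic equations on the line they were constructed in \cite{DGM,GM} by counting intersections. For $N\geq2$, the only general construction we know is that of \cite{GR}, on which the later work \cite{GR2} relies.

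\paragraph{Main results} Assume \eqref{H} and let $q$ be an unstable state. There is a least state $p_+>q$ and a greatest state $p_-<q$, and both are stable (Lemma~\ref{lem:neighbours} in the Appendix). Given a direction $e$, let $\overline c_q$ be the infimum of the speeds of the fronts connecting $p_+$ to $q$. Let $\underline c_q$ be the supremum of the speeds of the fronts connecting $q$ to $p_-$. These are the critical monostable speeds of Weinberger \cite{W02}; we shall not need the fact that they are attained. The last hypothesis of \cite{GR} reads as follows.

\begin{assump}[Counter-propagation]\label{ass:speeds}
In every direction, each unstable state $q$ satisfies $\overline c_q>\underline c_q$.
\end{assump}

Our purpose is to reprove Theorems 1.4 and 1.5 of \cite{GR}.

\begin{theo}[Bistable case]\label{th:bi}
Under Assumptions \ref{ass:bi} and \ref{ass:speeds}, in each direction $e\in\mathbb S^{N-1}$ there is a pulsating travelling front which connects $\bar p$ to $0$ and is monotonic in time.
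\end{theo}

\begin{theo}[Multistable case]\label{th:multi}
Under Assumptions \ref{ass:multi} and \ref{ass:speeds}, in each direction $e\in\mathbb S^{N-1}$ there is a propagating terrace connecting $\bar p$ to $0$ whose states $q_j$ are stable and whose fronts are monotonic in time.
\end{theo}

Both follow from a more general statement.

\begin{theo}\label{th:general}
Let $e\in\mathbb S^{N-1}$.
\begin{enumerate}[$(i)$]
\item If every chain is finite, there is a propagating terrace $((q_j)_j,(U_j)_j)$ connecting $\bar p$ to $0$ in the direction $e$. Each $U_j(x,z)$ is nonincreasing in $z$ and converges uniformly as $z\to\pm\infty$, and $U_j(x,x\cdot e+s-c_jt)$ solves \eqref{eq:main} for every $s\in\R$.
\item If \eqref{H} and Assumption \ref{ass:speeds} hold, then all the states $q_j$ of this terrace are stable.
\end{enumerate}
\end{theo}

Monotonicity in $z$ gives monotonicity in time, so Theorem~\ref{th:multi} is a special case. Under Assumption~\ref{ass:bi}, part $(ii)$ forces $J=1$, which gives Theorem~\ref{th:bi}. Zero speeds are allowed throughout and need no separate treatment. We do not revisit the example in \cite{GR} of a terrace whose shape depends on $e$.

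In \cite{GR} the terrace is built one front at a time. A speed is defined through Weinberger's recursion, and a time-discrete front is extracted from carefully chosen iterates. Its lower state is shown to be stable, by the monostable spreading theorem, so that the procedure can be restarted. The speeds are then ordered by a sliding argument which needs linear stability. A further limit leads back to continuous time.

We start instead from a device of Yagisita \cite{Y}. He composed the time map of a bistable semiflow on the line with a small dilation and trapped a fixed point between two barriers. From two level sets and Helly's theorem he obtained two waves with ordered speeds, one of which is the bistable front. Fang and Zhao \cite{FZ} extended this method to one-dimensional periodic media. Definition~\ref{def:barrier} and the first step of Lemma~\ref{lem:scheme} below are taken from Yagisita's scheme. We apply it to the operators on functions of $(x,z)$ used in \cite{W02,GR}, and we add three things.
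\begin{enumerate}
\item We follow all the level sets at once, between barriers that require no stability. This gives the whole terrace, with no induction on the fronts and no sliding.
\item A weighted estimate lets the time step and the dilation disappear in the same limit, so that no time-discrete front is needed.
\item A second use of the same construction replaces the monostable spreading theorem.
\end{enumerate}
Besides standard parabolic theory and Helly's theorem, we quote only the classical Theorem~\ref{th:DH}. It serves to identify the states $p_\pm$, as it does in \cite{GR}.

\paragraph{Plan of the paper} Section~\ref{sec:1D} describes the idea in the simplest setting. Section~\ref{sec:scheme} sets up the approximation. Parts $(i)$ and $(ii)$ of Theorem~\ref{th:general} are proved in Sections~\ref{sec:terrace} and~\ref{sec:stable} respectively.

\section{The idea in the 1-D homogeneous case}\label{sec:1D}

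This section is only a guide and is not used in the proofs. Consider $\partial_tu=\partial_{xx}u+f(u)$ with $f(0)=f(1)=0$. A front solves $U''+cU'+f(U)=0$, where $c$ is unknown. Replace $c$ by a slowly increasing function of the position:
$$W_n''+\frac zn\,W_n'+f(W_n)=0,\qquad z\in\R.$$
This resembles Dafermos' self-similar approximation of the Riemann problem \cite{Daf}. For $K$ large, the functions $\max\{0,1-\exp(z+Kn)\}$ and $\min\{1,\exp(Kn-z)\}$ are an ordered pair of sub- and supersolutions, and a nonincreasing solution $W_n$ lies between them. It crosses a level $\theta\in(0,1)$ at a point $z_n(\theta)=O(n)$. Seen from that point, it converges along a subsequence to a solution of the front equation with speed $\lim z_n(\theta)/n$. Lower levels are crossed further to the right, so their speeds are at least as large. This is the order required of a terrace.

For \eqref{eq:main}, the equation satisfied by $U(x,z)$ is degenerate elliptic. We therefore produce the drift $z/n$ differently: we let \eqref{eq:main} act for a time $1/n$, and then replace $z$ by $z+z/n^2$.

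\section{The scheme in the periodic, $N$-dimensional case}\label{sec:scheme}

The direction $e$ is fixed from now on.

\subsection{The evolution of profiles}

Let $\Phi_t[u]$ be the solution of \eqref{eq:main} at time $t\geq0$ with bounded Borel initial datum $u$. Let $P_t$ be the corresponding linear semigroup for $f\equiv0$, which has a positive kernel. If $L$ is the Lipschitz constant of $f$, the comparison principle gives
\begin{equation}\label{eq:comp}
\Phi_t[u]-\Phi_t[v]\leq \exp(Lt)\,P_t[(u-v)^+].
\end{equation}
By dominated convergence, $\Phi_t$ is thus continuous for bounded pointwise convergence.

A \emph{profile} is a Borel function $V(x,z)$ on $\R^N\times\R$ which is periodic in $x$, nonincreasing in $z$, and satisfies $0\leq V\leq\bar p$. States are regarded as profiles independent of $z$. A profile is determined by its \emph{slices}
$$V^s(x):=V(x,x\cdot e+s),\qquad s\in\R.$$
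We let each slice evolve by \eqref{eq:main}, and we also view the result in a frame moving with speed $c\in\R$:
$$(S_tV)^s:=\Phi_t[V^s],\qquad \F_c^tV(x,z):=S_tV(x,z+ct).$$
These functions are again profiles. Indeed, periodicity amounts to the identity $V^s(\cdot+k)=V^{s+k\cdot e}$ for $k\in\Z^N$, which $\Phi_t$ preserves. Moreover, for $t>0$, $\Phi_t[V^s](x)$ is nonincreasing in $s$ and continuous in $x$, hence jointly Borel.

For each $c$, the operators $(\F_c^t)_{t\geq0}$ form a semigroup. They fix the states and commute with the translations in $z$ and with $S_1$. Also, $\F^t_cV$ is nonincreasing in $c$. We set
$$K:=L+\|Ae\cdot e\|_\infty+\|\dv(Ae)\|_\infty.$$

\begin{lem}\label{lem:F}
Let $V,W,V_n,W_n$ be profiles.
\begin{enumerate}[$(i)$]
\item \emph{Comparison:} if $V\leq W+\gamma\exp(\sigma z)$ with $\gamma\geq0$ and $\sigma\in\{-1,1\}$, then
$$\F_c^tV\leq\F_c^tW+\gamma\exp\big((K+\sigma c)t+\sigma z\big).$$
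In particular, $\F_c^t$ preserves the order.
\item \emph{Continuity:} if $V_n\to V$ pointwise, then $S_tV_n\to S_tV$ pointwise.
\item \emph{Compactness:} if $V_n=S_1W_n$, then a subsequence of $(V_n)$ converges at every point to a profile. Moreover, $S_{t_n}V_n-S_tV_n\to0$ uniformly whenever $t_n\to t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\exp((K-L)t+\sigma x\cdot e)$ is a supersolution of $\partial_tu=\dv(A\nabla u)$. Hence \eqref{eq:comp}, applied to the slices, gives $S_tV\leq S_tW+\gamma\exp(Kt+\sigma z)$, and $(i)$ follows. Property $(ii)$ is the continuity of $\Phi_t$.

By parabolic estimates, the solutions of the Cauchy problem between $0$ and $\bar p$ share a modulus of continuity on $[1,+\infty)\times\R^N$. This proves the last claim of $(iii)$. It also shows that $V_n^s(x)$ is equicontinuous in $x$, uniformly in $n$ and $s$. By Helly's selection theorem for monotone functions and a diagonal argument, a subsequence of $V_n^s(x)$ converges for all $x\in\Q^N$ and all $s\in\R$. By equicontinuity it converges for all $(x,s)$. Finally, a pointwise limit of profiles is a profile.
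\end{proof}

We call a profile $U$ a \emph{wave with speed $c$} if $\F_c^tU=U$ for all $t>0$. A wave may be independent of $z$.

\begin{lem}\label{lem:wave}
Let $U$ be a wave with speed $c$. Then $U(x,x\cdot e+s-ct)$ is an entire solution of \eqref{eq:main} for every $s\in\R$. The limits $U(\cdot,\pm\infty)$ are uniform, and they are states. If they differ, then $U$ is a pulsating travelling front.
\end{lem}

\begin{proof}
The definition says that $\Phi_t[U^s]=U^{s-ct}$ for all $s\in\R$ and $t>0$, which is the first claim. Letting $s\to\pm\infty$, we see that the periodic functions $U(\cdot,\pm\infty)$ are fixed by every $\Phi_t$, so they are states. By Dini's theorem, the slices converge to them uniformly on $[0,1]^N$. On this cube $U^{z+\sqrt N}\leq U(\cdot,z)\leq U^{z-\sqrt N}$, so $U(\cdot,z)$ converges uniformly too.

Suppose that the two limits differ. Each slice approaches one of them as $x\cdot e\to-\infty$ and the other as $x\cdot e\to+\infty$, so it coincides with neither. By the strong maximum principle, $U^s=\Phi_1[U^{s+c}]$ lies strictly between them for every $s$.
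\end{proof}

\subsection{Barriers}

\begin{defi}\label{def:barrier}
Let $q<p$ be states. A \emph{lower barrier} for $(q,p)$ with speed $a$ is a profile $q\leq\uV\leq p$ such that
$$\uV(\cdot,-\infty)\equiv p,\qquad \uV(\cdot,z)\equiv q\ \text{ for }z\geq0,\qquad \F_a^t\uV\geq\uV\ \text{ for }t>0.$$
An \emph{upper barrier} for $(q,p)$ with speed $b$ is a profile $q\leq\oV\leq p$ such that
$$\oV(\cdot,z)\equiv p\ \text{ for }z\leq0,\qquad \oV(\cdot,+\infty)\equiv q,\qquad \F_b^t\oV\leq\oV\ \text{ for }t>0.$$
\end{defi}

Barriers always exist. Put $M:=\max\bar p$. By Lemma~\ref{lem:F}$(i)$, the profiles
\begin{equation}\label{eq:barriers}
\uV=\max\{q,\,p-M\exp(z)\},\qquad \oV=\min\{p,\,q+M\exp(-z)\}
\end{equation}
are a lower barrier with any speed $a\leq-K$ and an upper barrier with any speed $b\geq K$. Both parts of Theorem~\ref{th:general} will come from the next result.

\begin{prop}\label{prop:terrace}
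Assume that every chain is finite. Let $q<p$ be states, and let $\uV$, $\oV$ be a lower and an upper barrier for $(q,p)$ with speeds $a\leq b$. Then there is a propagating terrace connecting $p$ to $q$ whose fronts are waves with speeds in $[a,b]$.
\end{prop}

We keep these hypotheses until the end of Section~\ref{sec:terrace}.

\subsection{A time step followed by a dilation}

\begin{lem}\label{lem:scheme}
For each integer $n\geq1$ there is a profile $W_n$ such that
\begin{equation}\label{eq:trap}
\uV(x,z-an)\leq W_n(x,z)\leq\oV(x,z-bn)
\end{equation}
and such that, for all $c\in\R$ and $t\in\frac1n\N$, with $\kappa:=K+|c|$,
\begin{equation}\label{eq:key}
-M\exp\big(\kappa t-(z-cn)\big)\leq\F_c^tW_n-W_n\leq M\exp\big(\kappa t+(z-cn)\big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a fixed point.} Define
$$T_nV(x,z):=S_{1/n}V\Big(x,z+\frac z{n^2}\Big).$$
This operator maps profiles to profiles, preserves the order, fixes the states, and is continuous for pointwise convergence. Since profiles are nonincreasing in $z$, for every $c\in\R$ we have
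\begin{equation}\label{eq:sides}
T_nV\geq\F_c^{1/n}V\quad\text{where }z\leq cn,\qquad\quad T_nV\leq\F_c^{1/n}V\quad\text{where }z\geq cn.
\end{equation}
Call $\uV_n$ and $\oV_n$ the left and right sides of \eqref{eq:trap}. Where $z\leq an$, we have $T_n\uV_n\geq\F_a^{1/n}\uV_n\geq\uV_n$. Where $z\geq an$, we have $T_n\uV_n\geq q=\uV_n$. Thus $T_n\uV_n\geq\uV_n$, and in the same way $T_n\oV_n\leq\oV_n$.

Since $a\leq b$, at each point either $\uV_n=q$ or $\oV_n=p$, so that $\uV_n\leq\oV_n$. The iterates $T_n^k\uV_n$ are therefore nondecreasing in $k$ and stay below $\oV_n$. Their limit $W_n$ satisfies \eqref{eq:trap} and $T_nW_n=W_n$.

\smallskip
\emph{Step 2: the estimate.} We prove the upper bound in \eqref{eq:key} by induction. It is clear for $t=0$. Suppose that it holds for $t$, and let $t':=t+1/n$. Applying $\F_c^{1/n}$ and Lemma~\ref{lem:F}$(i)$, we get
$$\F_c^{t'}W_n\leq\F_c^{1/n}W_n+M\exp\big(\kappa t'+(z-cn)\big).$$
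Where $z\leq cn$, \eqref{eq:sides} gives $\F_c^{1/n}W_n\leq W_n$, and the bound for $t'$ follows. Where $z\geq cn$, the bound is trivial, because two profiles differ by at most $M$.

Likewise, the lower bound for $t$ yields
$$\F_c^{1/n}W_n\leq\F_c^{t'}W_n+M\exp\big(\kappa t'-(z-cn)\big).$$
Where $z\geq cn$, we conclude from $W_n\leq\F_c^{1/n}W_n$. Where $z\leq cn$, the lower bound is trivial.
\end{proof}

\section{A propagating terrace}\label{sec:terrace}

\subsection{Passing to the limit}

To gain compactness, set $V_n:=S_1W_n$. By Lemma~\ref{lem:F}$(i)$, the profile $V_n$ satisfies \eqref{eq:key} with $M\exp(K)$ in place of $M$. By \eqref{eq:trap} and the definition of barriers,
\begin{equation}\label{eq:trapV}
\uV\big(x,z-a(n+1)\big)\leq V_n(x,z)\leq\oV\big(x,z-b(n+1)\big).
\end{equation}

\begin{lem}\label{lem:limit}
Suppose that, along a subsequence, $z_n/n\to c\in\R$ and $V_n(\cdot,\cdot+z_n)\to\widehat U$ pointwise. Then $U(x,z):=\lim_{h\searrow0}\widehat U(x,z+h)$ is a wave with speed $c$, and $U(\cdot,\pm\infty)\equiv\widehat U(\cdot,\pm\infty)$.
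\end{lem}

\begin{proof}
Write $\widetilde V_n:=V_n(\cdot,\cdot+z_n)$. Fix $t,h>0$, and put $t_n:=\lceil nt\rceil/n$ and $c^\pm:=c\pm h/(2t)$. Then
$$z_n-c^+n\to-\infty,\qquad z_n-c^-n\to+\infty.$$
We use the upper bound in \eqref{eq:key} for $V_n$ with speed $c^+$, and the lower bound with speed $c^-$, both at time $t_n$ and at the point $(x,z+z_n)$. For fixed $(x,z)$ the exponential terms tend to $0$. For large $n$ we have $c^+t_n\leq ct+h$ and $c^-t_n\geq ct-h$, so the monotonicity in $z$ gives
$$S_{t_n}\widetilde V_n(x,z+ct+h)-o(1)\leq\widetilde V_n(x,z)\leq S_{t_n}\widetilde V_n(x,z+ct-h)+o(1).$$
By Lemma~\ref{lem:F}$(ii)$ and $(iii)$, $S_{t_n}\widetilde V_n\to S_t\widehat U$ pointwise. Passing to the limit and then replacing $z$ by $z+2h$, we find
$$\F_c^t\big[\widehat U(\cdot,\cdot+3h)\big]\leq\widehat U(\cdot,\cdot+2h)\leq\F_c^t\big[\widehat U(\cdot,\cdot+h)\big].$$
As $h\searrow0$, Lemma~\ref{lem:F}$(ii)$ yields $\F_c^tU=U$. The last claim holds because $\widehat U(\cdot,\cdot+1)\leq U\leq\widehat U$.
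\end{proof}

\subsection{Following all the levels at once}

\begin{proof}[Proof of Proposition~\ref{prop:terrace}]
\emph{Step 1: one wave for each level.} Let $\Theta:=\Q\cap(q(0),p(0))$. For $\theta\in\Theta$, define
$$z_n(\theta):=\sup\{z\in\R\ :\ V_n(0,z)>\theta\}.$$
This is nonincreasing in $\theta$. By \eqref{eq:trapV}, it satisfies $an-C_\theta\leq z_n(\theta)\leq bn+C_\theta$, with $C_\theta$ independent of $n$. By Lemma~\ref{lem:F}$(iii)$ and a diagonal argument, there is a subsequence along which, for every $\theta\in\Theta$,
$$\frac{z_n(\theta)}n\to c(\theta)\in[a,b],\qquad V_n(\cdot,\cdot+z_n(\theta))\to\widehat U_\theta\quad\text{pointwise}.$$
We restrict $n$ to this subsequence. The function $c(\theta)$ is nonincreasing. Lemma~\ref{lem:limit} provides a wave $U_\theta$ with speed $c(\theta)$ and limits
$$\alpha_\theta:=\widehat U_\theta(\cdot,-\infty)\ \geq\ \beta_\theta:=\widehat U_\theta(\cdot,+\infty).$$
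These lie between $q$ and $p$, and they are states by Lemma~\ref{lem:wave}. The choice of $z_n(\theta)$ gives
\begin{equation}\label{eq:level}
\beta_\theta(0)\leq\theta\leq\alpha_\theta(0).
\end{equation}

\emph{Step 2: the waves do not overlap.} We claim that, for $\theta>\theta'$ in $\Theta$,
\begin{equation}\label{eq:dichotomy}
\beta_\theta\geq\alpha_{\theta'}\qquad\text{or}\qquad(\alpha_\theta,\beta_\theta)=(\alpha_{\theta'},\beta_{\theta'}).
\end{equation}
Let $d_n:=z_n(\theta')-z_n(\theta)\geq0$. If $d_n\to+\infty$, the monotonicity of $V_n$ gives $\widehat U_\theta(\cdot,z)\geq\widehat U_{\theta'}(\cdot,z')$ for all $z,z'$, and the first case holds. Otherwise there is $D$ such that $d_n\leq D$ for infinitely many $n$. Then $\widehat U_\theta(\cdot,\cdot+D)\leq\widehat U_{\theta'}\leq\widehat U_\theta$, and the second case holds.

\smallskip
\emph{Step 3: conclusion.} By \eqref{eq:dichotomy}, the set $\{p,q\}\cup\{\alpha_\theta,\beta_\theta:\theta\in\Theta\}$ is a chain, and for each $\theta$ none of its elements lies strictly between $\beta_\theta$ and $\alpha_\theta$. This chain is finite by hypothesis, so we can write it as
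$$p\equiv q_0>q_1>\dots>q_J\equiv q.$$
For $1\leq j\leq J$, pick a rational $\theta_j\in(q_j(0),q_{j-1}(0))$. By \eqref{eq:level}, $\alpha_{\theta_j}\geq q_{j-1}$ and $\beta_{\theta_j}\leq q_j$. Both are equalities, since neither $q_{j-1}$ nor $q_j$ lies strictly between $\beta_{\theta_j}$ and $\alpha_{\theta_j}$. By Lemma~\ref{lem:wave}, $U_{\theta_j}$ is then a pulsating travelling front connecting $q_{j-1}$ to $q_j$. Finally, $\theta_1>\dots>\theta_J$ implies $c(\theta_1)\leq\dots\leq c(\theta_J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}$(i)$]
Apply Proposition~\ref{prop:terrace} to the pair $(0,\bar p)$, with the barriers \eqref{eq:barriers} and the speeds $a=-K$, $b=K$. The fronts are waves, so Lemma~\ref{lem:wave} gives the remaining properties.
\end{proof}

\section{Stability of the intermediate states}\label{sec:stable}

\begin{proof}[Proof of Theorem~\ref{th:general}$(ii)$]
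Let $((q_j)_j,(U_j)_j)$ be the terrace just obtained, with speeds $c_j$. Suppose that some $q:=q_j$ is unstable. Then $0<j<J$, and by Lemma~\ref{lem:neighbours},
$$q_{j+1}\leq p_-<q<p_+\leq q_{j-1}.$$

We first show that $\overline c_q\leq c_j$. If $p_+\equiv q_{j-1}$, this follows from the definition of $\overline c_q$. Otherwise $p_+<q_{j-1}$. Since $U_j(\cdot,z)\to q_{j-1}$ uniformly as $z\to-\infty$, for $Z$ large the profile
$$\oV:=\min\{p_+,\,U_j(\cdot,\cdot-Z)\}$$
equals $p_+$ for $z\leq0$. It tends to $q$ as $z\to+\infty$. As a minimum of two fixed points of the order-preserving operator $\F^t_{c_j}$, it satisfies $\F^t_{c_j}\oV\leq\oV$. So $\oV$ is an upper barrier for $(q,p_+)$ with speed $c_j$. Take the lower barrier from \eqref{eq:barriers}, with speed $\min\{-K,c_j\}$. Proposition~\ref{prop:terrace} yields a terrace connecting $p_+$ to $q$ with speeds at most $c_j$. No state lies strictly between $q$ and $p_+$, so this terrace is a single front. Hence $\overline c_q\leq c_j$.

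In the same way, $\underline c_q\geq c_{j+1}$. This is immediate if $p_-\equiv q_{j+1}$. Otherwise, for $Z$ large, the profile $\max\{p_-,\,U_{j+1}(\cdot,\cdot+Z)\}$ is a lower barrier for $(p_-,q)$ with speed $c_{j+1}$. Take the upper barrier from \eqref{eq:barriers}, with speed $\max\{K,c_{j+1}\}$. Proposition~\ref{prop:terrace} then yields a front connecting $q$ to $p_-$ with speed at least $c_{j+1}$.

Altogether $\overline c_q\leq c_j\leq c_{j+1}\leq\underline c_q$, contrary to Assumption~\ref{ass:speeds}.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{theo}{0}
\section*{Appendix}

It remains to justify the definition of the states $p_\pm$. On continuous periodic functions, \eqref{eq:main} generates a compact and strongly order-preserving semiflow. The connecting orbit theorem of Matano and of Dancer and Hess thus takes the following form.

\begin{theo}[\cite{Matano,DH}]\label{th:DH}
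Let $q<p$ be states with no state strictly between them. Then \eqref{eq:main} has an entire solution $q\leq u\leq p$, periodic in $x$, which converges uniformly to one of these two states as $t\to-\infty$ and to the other as $t\to+\infty$.
\end{theo}

\begin{lem}\label{lem:neighbours}
Assume \eqref{H} and let $q$ be an unstable state. Then there is a least state $p_+>q$ and a greatest state $p_-<q$, and both are stable.
\end{lem}

\begin{proof}
We have $0<q<\bar p$. Since chains are finite, the set of states above $q$ has a minimal element $p_+$. The order interval $[q,p_+]$ contains no state other than its endpoints, so $p_+$ is stable by \eqref{H}.

Let $u$ be the solution given by Theorem~\ref{th:DH} for this pair. It cannot tend to $p_+$ as $t\to-\infty$, because by stability it would then also tend to $p_+$ as $t\to+\infty$. So it goes from $q$ to $p_+$. Any state $p>q$ lies above $u(t,\cdot)$ for $t$ very negative, hence for all $t$, and therefore $p\geq p_+$. The argument for $p_-$ is symmetric.
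\end{proof}

In particular, $p_+$ is the least stable state above $q$ and $p_-$ is the greatest stable state below $q$. They are therefore the states used in \cite{GR} to define $\overline c_q$ and $\underline c_q$.

\end{document}
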